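\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Evolution as Multiplicative Updates:\\ A Short, Self-Contained Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chastain, Livnat, Papadimitriou and Vazirani showed that natural selection of small strength $s$ in a sexual population amounts to multiplicative updates in a coordination game among the genes. Their derivation relies on Nagylaki's theorem on linkage disequilibrium. We give a short proof that relies on no outside result. With complete recombination the correspondence is exact, and no estimate is needed. With any other recombination scheme one observation suffices: if disequilibrium is measured \emph{per pair of genes}, then recombination shrinks it by a fixed factor and selection adds at most $12s$. This works for any number of genes and gives explicit constants. We also give a short proof of the same authors' diversity theorem, that a random $n\times n$ block of the fitness matrix supports an equilibrium with probability at least $2^{-(2n-1)}$.
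\end{abstract}

\section{Introduction}

Population genetics has always had too many variables. The state of a population is a distribution over genotypes, and their number is exponential in the number of genes. The traditional remedy is to treat the genes as independent and follow only the allele frequencies. But selection creates correlations between genes in every generation. The remedy is sound only if recombination removes them fast enough, and Nagylaki \cite{nagy} proved that it does when selection is weak.

Chastain, Livnat, Papadimitriou and Vazirani \cite{clpv,pnas} built on this a striking description of evolution. Regard the genes as players with a common payoff, and the allele frequencies as their mixed strategies. Then a generation of weak selection is a round of multiplicative updates \cite[Theorem 3]{clpv}, in which each allele is rewarded for its average fitness, or \emph{mixability} \cite{mix}. Their proof invokes Nagylaki's theorem to pass to independent genes, and then computes a marginal. The computation takes a line; the difficulty is in the theorem invoked.

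Meir and Parkes \cite{mp} pointed out that the dynamics does not in general keep the genes independent. They avoided the assumption by changing the conclusion: allele frequencies always follow multiplicative updates exactly, provided that payoffs are computed from the \emph{correlated} genotype distribution. This is a short identity. However, to return from it to players who randomize independently, as in \cite{clpv}, one must still bound the correlations.

Here we prove the theorem without Nagylaki's. The argument is as follows.

\begin{itemize}
\item Recombination leaves allele frequencies unchanged, and selection applied to independent genes is a multiplicative update (Lemma \ref{lem:update}).

\item Under complete recombination, which is the equation displayed in \cite[Section 2]{clpv}, the genes are independent after one generation. The theorem then holds exactly (Theorem \ref{thm:exact}).

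\item Under partial recombination, divide the disequilibrium of each set of genes by the number of pairs in the set, and take the largest ratio. This single number is contracted by recombination and barely moved by selection (Lemma \ref{lem:contract}). A geometric series then bounds the correlations (Theorem \ref{thm:general}).
\end{itemize}

The simplification lies in the third step. It handles all sets of genes at once, so it needs no induction on the number of genes, no asymptotic expansion and no invariant manifold. The first two steps are not new in substance: the computation is that of \cite{clpv}, and the exact case can also be read off from \cite{mp}. The idea of counting unseparated pairs comes from the analysis of recombination \emph{without} selection by Rabani, Rabinovich and Sinclair \cite{rrs}. We turn it into a one-step contraction, a form in which selection can be added by the triangle inequality. We have not found this form in the literature.

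\subsection*{Equilibria and Diversity}

The other main result of \cite{clpv}, its Theorem 7, says that a random $n\times n$ block of the fitness matrix supports an equilibrium with probability at least $2^{-(2n-1)}$. The original proof flips rows and columns until none has a negative sum, shows that this search terminates, and covers the space of matrices by the distinct flippings of the good set. In Section \ref{sec:div} we replace these steps by asking where one random function attains its maximum.

The gain here is more modest, since the function is the potential already used in \cite{clpv}. Passing to its maximum is the folklore solution of the row and column flipping puzzle, and averaging over signs goes back to Wendel \cite{wendel} and Cover \cite{cover}; see \cite{morrison} for an exposition.

\section{Background}

We consider an infinite haploid population with random mating and discrete generations. There are $k\ge2$ genes, each with finitely many alleles. A \emph{genotype} $g=(g_1,\dots,g_k)$ lists one allele of each gene, and the state of the population is a distribution $p$ on genotypes. We write $p_S$ for its marginal on a set $S$ of genes, and $p_\ell$ for the allele frequencies of gene $\ell$.

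The fitness of $g$ is $w(g)=1+s\Delta(g)$, where $|\Delta(g)|\le1$ and $0<s<1$. We call $\Delta$ the \emph{differential fitness} and $s$ the \emph{selection strength}; selection is \emph{weak} when $s$ is small. Selection acts by
\[
(\Sel p)(g)=\frac{p(g)\,w(g)}{\bar w_p},\qquad \bar w_p=\sum_g p(g)\,w(g).
\]

A recombination scheme is a random partition $\pi$ of the genes into blocks. An offspring copies each block from an independently chosen parent, so that
\[
\Rec p=\E_\pi\bigotimes_{T\in\pi}p_T .
\]
The \emph{recombination rate} $r$ is the minimum, over pairs of distinct genes, of the probability that $\pi$ separates the pair. We assume $r>0$. Starting from an arbitrary $p^0$, the population evolves by
\begin{equation}\label{eq:dyn}
p^{t+1}=\Rec(\Sel p^t).
\end{equation}

The model is described in three ways in \cite{clpv}, and (\ref{eq:dyn}) covers all of them. First, for two genes and $r=1$ it is the equation displayed there (with a misprinted index corrected),
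\[
p^{t+1}_{ij}=\frac1{\bar w_{p^t}^{\,2}}\Big(\sum_{j'}p^t_{ij'}w_{ij'}\Big)\Big(\sum_{i'}p^t_{i'j}w_{i'j}\Big).
\]
Second, the verbal description, in which a fair coin assigns each gene to one of two parents, has $r=1/2$. Third, the proof of Lemma 2 there puts recombination first: $p^{t+1}=\Sel(\Rec p^t)$. In that case the sequence $\Rec p^t$ obeys (\ref{eq:dyn}) and has the same allele frequencies as $p^t$, so our results apply to it.

\subsection*{The Wright Manifold and Linkage Disequilibrium}

Let $\hat p=p_1\otimes\cdots\otimes p_k$ be the product distribution with the same allele frequencies as $p$. The product distributions form the \emph{Wright manifold}, and $p-\hat p$ is the \emph{linkage disequilibrium}. Put $x^t=\widehat{p^t}$. Recombination preserves each one-gene marginal, so
\begin{equation}\label{eq:marg}
x^{t+1}=\widehat{\Sel p^t}.
\end{equation}

All norms are $\ell_1$ norms. Taking a marginal does not increase the norm, and for probability distributions $a_i,b_i$, changing one factor at a time gives
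\begin{equation}\label{eq:prod}
\Big\|\bigotimes_i a_i-\bigotimes_i b_i\Big\|\le\sum_i\|a_i-b_i\|.
\end{equation}
Finally, if $s\le1/2$, then for every $p$ and $g$,
\begin{equation}\label{eq:weak}
\bar w_p\ge\frac12\qquad\text{and}\qquad\Big|\frac{w(g)}{\bar w_p}-1\Big|\le4s .
\end{equation}

\section{The Coordination Game of the Genes}

Consider the game whose players are the genes, whose strategies are the alleles, and in which every player receives $\Delta(g)$. A mixed strategy profile is a product distribution $x$. Let $m_\ell(a)=\E_{g\sim x}[\Delta(a,g_{-\ell})]$ be the expected payoff when gene $\ell$ plays allele $a$; this is the mixability of $a$. Let $\bar\Delta=\E_{g\sim x}[\Delta(g)]$. The \emph{multiplicative update} with parameter $\epsilon=s$ takes $x$ to the profile $M(x)$ given by
\[
M(x)_\ell(a)=\frac{x_\ell(a)\,(1+s\,m_\ell(a))}{1+s\bar\Delta}.
\]

\begin{lem}\label{lem:update}
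If $x$ is a product distribution, then $M(x)=\widehat{\Sel x}$.
\end{lem}

\begin{proof}
We have $\bar w_x=1+s\bar\Delta$ and, by independence,
\[
\sum_{g:\,g_\ell=a}x(g)\,(1+s\Delta(g))=x_\ell(a)\,(1+s\,m_\ell(a)).\qedhere
\]
\end{proof}

This already gives the main theorem of \cite{clpv} for the equation displayed there, with any number of genes.

\begin{thm}\label{thm:exact}
If $r=1$, the population genetic dynamics is exactly the multiplicative update dynamics, with $\epsilon=s$, of the coordination game with payoff $\Delta$. That is, $p^t=x^t$ and $x^{t+1}=M(x^t)$ for all $t\ge1$, and also for $t=0$ if $p^0$ is a product distribution.
\end{thm}

\begin{proof}
When $r=1$, every block of $\pi$ is a single gene, so $\Rec p=\hat p$. Hence $p^t$ is a product distribution for $t\ge1$. Now apply (\ref{eq:marg}) and Lemma \ref{lem:update}.
\end{proof}

When $r<1$ the population can leave the Wright manifold, and this is where Nagylaki's theorem has been needed. In its place, let $\delta(p)$ be the least number such that
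\[
\|p_S-\hat p_S\|\le\delta(p)\binom{|S|}2\qquad\text{for every set $S$ of genes.}
\]
Both sides vanish when $|S|\le1$, so $\delta(p)$ exists and is at most $2$.

\begin{lem}\label{lem:contract}
For every $p$ we have $\delta(\Rec p)\le(1-r)\,\delta(p)$ and, if $s\le1/2$, $\delta(\Sel p)\le\delta(p)+12s$.
\end{lem}

\begin{proof}
Fix $S$ with $|S|\ge2$. We have $\widehat{\Rec p}=\hat p$, and $\hat p_S$ factors over the blocks of any partition. So by (\ref{eq:prod}),
\[
\|(\Rec p)_S-\hat p_S\|\le\E_\pi\sum_{T\in\pi}\|p_{S\cap T}-\hat p_{S\cap T}\|\le\delta(p)\;\E_\pi\sum_{T\in\pi}\binom{|S\cap T|}2 .
\]
The last sum counts the pairs in $S$ that $\pi$ leaves together. Its expectation is at most $(1-r)\binom{|S|}2$, which proves the first claim.

By (\ref{eq:weak}), selection moves $p$, and hence each marginal of $p$, by at most $4s$. By (\ref{eq:prod}) it moves $\hat p_S$ by at most $4s|S|$. Thus $\|p_S-\hat p_S\|$ grows by at most $4s(|S|+1)\le12s\binom{|S|}2$.
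\end{proof}

The theorem for an arbitrary recombination scheme follows.

\begin{thm}\label{thm:general}
Let $s\le1/2$ and $\eta_t=k^2\big((1-r)^t+6s/r\big)$. For every $t\ge0$ and every gene $\ell$,
\[
\|p^t-x^t\|\le\eta_t\qquad\text{and}\qquad\|x^{t+1}_\ell-M(x^t)_\ell\|\le6s\,\eta_t .
\]
In particular, in every generation $t\ge r^{-1}\ln(1/s)$, the linkage disequilibrium is $O(s)$, and the allele frequencies undergo the multiplicative update up to an error $O(s^2)$. The constants depend only on $k$ and $r$.
\end{thm}

\begin{proof}
Lemma \ref{lem:contract} gives $\delta(p^{t+1})\le(1-r)(\delta(p^t)+12s)$, so $\delta(p^t)\le2(1-r)^t+12s/r$. Multiplying by $\binom k2\le k^2/2$ gives the first bound.

For any two distributions $p$ and $q$,
\[
(\Sel p-p)-(\Sel q-q)=\Big(\frac w{\bar w_p}-1\Big)(p-q)+\frac{\bar w_q-\bar w_p}{\bar w_p}\,\Sel q .
\]
Since $|\bar w_q-\bar w_p|\le s\|p-q\|$, it follows from (\ref{eq:weak}) that
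\begin{equation}\label{eq:lip}
\|(\Sel p-p)-(\Sel q-q)\|\le6s\,\|p-q\| .
\end{equation}
Take $p=p^t$ and $q=x^t$, and pass to the marginal on gene $\ell$. By (\ref{eq:marg}) and Lemma \ref{lem:update}, the vector on the left becomes $x^{t+1}_\ell-M(x^t)_\ell$. This gives the second bound.
\end{proof}

Allele frequencies move by $O(s)$ per generation, so selection acts on the time scale $1/s$. On that scale, whole trajectories agree as well.

\begin{cor}\label{cor:track}
Let $s\le1/2$, $z^0=x^0$ and $z^{t+1}=M(z^t)$. For every $K>0$ and $t\le K/s$,
\[
\|x^t-z^t\|\le cs\quad\text{and}\quad\|p^t-z^t\|\le\eta_t+cs,\qquad\text{where } c=6k^3(1+6K)e^{6kK}/r .
\]
\end{cor}

\begin{proof}
Let $d_t=\sum_\ell\|x^t_\ell-z^t_\ell\|$. Then $\|x^t-z^t\|\le d_t$ by (\ref{eq:prod}), and so $\|p^t-z^t\|\le\eta_t+d_t$. Apply (\ref{eq:lip}) to $p^t$ and $z^t$, and sum over the $k$ marginals, to get $d_{t+1}\le d_t+6ks(\eta_t+d_t)$. As $d_0=0$,
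\[
d_t\le6ks\,e^{6kst}\sum_{u<t}\eta_u\le6ks\,e^{6kst}\,k^2(1+6st)/r\le cs.\qedhere
\]
\end{proof}

For $r<1$ the error of order $s^2$ in Theorem \ref{thm:general} cannot be removed. Take two genes with two alleles each, $w_{11}=1+s$, all other fitnesses equal to $1$, and $p^0$ uniform. Then $p^1_{11}-x^1_{11}=(1-r)s/(4+s)^2$. If $f=(2+s)/(4+s)$ is the frequency of allele $1$ of the first gene in generation $1$, its next frequency is $(f+sp^1_{11})/(1+sp^1_{11})$. The multiplicative update is the same expression with $x^1_{11}$ in place of $p^1_{11}$, and the two differ by $(1-r)s^2/32+O(s^3)$.

\section{Diversity}\label{sec:div}

Now take two genes and a random fitness matrix. As in \cite{clpv}, the entries of $\Delta$ are independent, have no atoms, and are symmetric about $0$; they need not have the same distribution. Let $A=\one\one^T+sB$ be an $n\times n$ submatrix of the fitness matrix, where $B$ is the corresponding submatrix of $\Delta$. It is called an \emph{equilibrium} if $Ax=A^Ty=a\one$ for some probability vectors $x,y$ and some $a>1$.

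\begin{thm}\label{thm:div}
With probability at least $2^{-(2n-1)}$, $A$ is an equilibrium, with $x$ and $y$ strictly positive.
\end{thm}

\begin{proof}
Almost surely $C=B^{-1}$ exists and has no zero row or column sum. Indeed, $\det B$ and the row and column sums of the adjugate of $B$ are polynomials that equal $1$ at $B=I$, and a nonzero polynomial in independent atomless variables is almost surely nonzero (condition on all variables but one, and induct).

Maximize $u^TCv$ over $u,v\in\{\pm1\}^n$. Negating rows and columns preserves the law of $B$, hence that of $C$, so all $4^n$ pairs $(u,v)$ have the same probability of being a maximizer. There are always at least two maximizers, since $(-u,-v)$ ties with $(u,v)$. Therefore $(\one,\one)$ is a maximizer with probability at least $2/4^n$.

In that event all row and column sums of $C$ are positive, since a negative one would let us increase the value by changing one sign. With $\sigma=\one^TC\one>0$, the vectors $x=C\one/\sigma$ and $y=C^T\one/\sigma$ are positive probability vectors, and $Ax=A^Ty=(1+s/\sigma)\one$.
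\end{proof}

Summing over submatrices recovers the count in \cite{clpv}.

\begin{cor}
For $1\le j\le\min(m,n)$, the expected number of $j\times j$ equilibria in an $m\times n$ fitness matrix is at least $\binom mj\binom nj2^{-(2j-1)}\ge2\big(mn/(4j^2)\big)^j$.
\end{cor}

\section{Discussion and Open Problems}

Theorem \ref{thm:general} and Corollary \ref{cor:track} supply the part of Nagylaki's theory that the link with multiplicative updates needs. That theory goes further. Under a hyperbolicity assumption it also proves convergence, and matches the equilibria of the true and the approximate dynamics \cite{nhb}. We neither use nor reprove this. For $r=1$ the two dynamics coincide for all time. For $r<1$ our one-step bound holds for all time, but we compare trajectories only for $O(1/s)$ generations.

Theorem \ref{thm:div} counts equilibria and says nothing about reaching them. Mehta, Panageas and Piliouras \cite{mpp} showed that, for two genes and generic fitnesses, the multiplicative update dynamics converges to a pure equilibrium from almost every starting point.

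Using only the global maximum in Theorem \ref{thm:div} may look wasteful, but the bound is sharp under these hypotheses. Let $G$ have independent uniform entries in $[-1,1]$, let $D=\operatorname{diag}(\lambda,1,\dots,1)$ with $0<\lambda<1$, and take $B=DGD$. Up to a null set, $A$ is an equilibrium exactly when $B^{-1}$ has positive row and column sums. This says that $G^{-1}$ and its transpose both map $(1,\lambda,\dots,\lambda)^T$ to positive vectors. As $\lambda\to0$, the probability tends to the probability that the first row and first column of $G^{-1}$ are positive. Sign symmetry makes all sign patterns of these $2n-1$ entries equally likely, so the limit is $2^{-(2n-1)}$.

We close with three questions. What is the best dependence on $k$ in Theorem \ref{thm:general}? How much can Theorem \ref{thm:div} be improved when the entries are identically distributed? And, as asked in \cite{clpv}, is there a version of it for three or more genes, where the equilibrium conditions are no longer linear?

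\begin{thebibliography}{99}

\bibitem{nagy} T. Nagylaki. The evolution of multilocus systems under weak selection. \emph{Genetics} 134 (1993), 627--647.

\bibitem{clpv} E. Chastain, A. Livnat, C. Papadimitriou and U. Vazirani. Multiplicative updates in coordination games and the theory of evolution. arXiv:1208.3160, 2012.

\bibitem{pnas} E. Chastain, A. Livnat, C. Papadimitriou and U. Vazirani. Algorithms, games, and evolution. \emph{Proc. Natl. Acad. Sci. USA} 111 (2014), 10620--10623.

\bibitem{mix} A. Livnat, C. Papadimitriou, J. Dushoff and M. W. Feldman. A mixability theory for the role of sex in evolution. \emph{Proc. Natl. Acad. Sci. USA} 105 (2008), 19803--19808.

\bibitem{mp} R. Meir and D. C. Parkes. On sex, evolution, and the multiplicative weights update algorithm. In \emph{Proc. AAMAS 2015}, 929--937. arXiv:1502.05056.

\bibitem{rrs} Y. Rabani, Y. Rabinovich and A. Sinclair. A computational view of population genetics. \emph{Random Structures \& Algorithms} 12 (1998), 313--334.

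\bibitem{wendel} J. G. Wendel. A problem in geometric probability. \emph{Math. Scand.} 11 (1962), 109--111.

\bibitem{cover} T. M. Cover. The probability that a random game is unfair. \emph{Ann. Math. Statist.} 37 (1966), 1796--1799.

\bibitem{morrison} K. E. Morrison. From bocce to positivity: some probabilistic linear algebra. \emph{Math. Mag.} 86 (2013), 110--119.

\bibitem{nhb} T. Nagylaki, J. Hofbauer and P. Brunovsk\'y. Convergence of multilocus systems under weak epistasis or weak selection. \emph{J. Math. Biol.} 38 (1999), 103--133.

\bibitem{mpp} R. Mehta, I. Panageas and G. Piliouras. Natural selection as an inhibitor of genetic diversity. arXiv:1408.6270, 2014.

\end{thebibliography}

\end{document}
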